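\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Fpm}{\mathrm{(F}_m'\mathrm{)}}
\newcommand{\Fpp}{\mathrm{(F}_p'\mathrm{)}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Galois cohomology over fields of type $\Fpm$]{Finiteness of Galois cohomology over fields of type $\Fpm$ without the norm residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
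Let $K$ be a field and $m$ a positive integer invertible in $K$ such that every finite separable extension of $K$ has finitely many $m$-th power classes. Rapinchuk deduced from the norm residue theorem of Rost and Voevodsky that the cohomology of a finite Galois module over $K$ killed by $m$ is finite in every degree. We give a short proof that uses no case of the norm residue theorem beyond Kummer theory. Its main step shows that, for a prime $p$ dividing $m$, adjoining to $K$ all $p$-power roots of its elements yields a field of $p$-cohomological dimension at most one.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

In the terminology of Serre \cite[Ch.~III, \S4]{SerreGC}, a perfect field is of type (F) if it has only finitely many extensions of each degree. Over such a field, the first cohomology group of every finite Galois module is finite. Rapinchuk \cite{Rap} considered the following weaker condition on a field $K$, not necessarily perfect, and an integer $m \geq 1$ invertible in $K$:

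\vskip2mm

$\Fpm$ \ \ \parbox[t]{0.82\textwidth}{\it The group $L^{\times}/{L^{\times}}^m$ is finite whenever $L$ is a finite separable extension of $K$.}

\vskip2mm

\noindent He showed that it gives finiteness in all degrees.

\begin{thm}[{\cite[Theorem 1.1]{Rap}}]\label{T-Main}
Suppose that $m \geq 1$ is invertible in a field $K$ and that $K$ satisfies $\Fpm$. If $A$ is a finite $G_K$-module killed by $m$, then $H^i(K,A)$ is finite for every $i \geq 0$.
\end{thm}

The proof in \cite{Rap} notes that the Milnor $K$-groups modulo $m$ of the finite extensions of $K$ are finite, and passes to cohomology by the norm residue theorem (\cite{V1}, \cite{V2}; see the book \cite{HW} for a full account). This deduction is brief, and all of the difficulty lies in the theorem quoted. It is suggested in \cite[Remark 1.2]{Rap} that its use is unavoidable. A different route to the norm residue theorem has been proposed by De Clercq and Florence in a series of three papers ending with \cite{DCF}.

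The purpose of this note is to prove Theorem \ref{T-Main} directly, without even the Merkurjev--Suslin theorem. Besides standard Galois cohomology and valuation theory, we need only two classical results: the Hales--Jewett theorem and the Kowalsky--D\"urbaum description of $V$-topologies. Our approach is to kill all higher cohomology at once, in a single explicit extension.

\begin{thm}\label{T-Radical}
Let $p$ be a prime and $K$ a field of characteristic $\neq p$ satisfying $\Fpp$. Let $K_\infty$ be the field generated by all $p^n$-th roots of all elements of $K$, for all $n \geq 1$. Then $\cd_p(K_\infty) \leq 1$.
\end{thm}

Since $K^\times/{K^\times}^p$ is finite, the completed group algebra of $\Ga(K_\infty/K)$ is noetherian, and Theorem \ref{T-Main} follows from Theorem \ref{T-Radical} by a spectral sequence with two rows. The advantage of Theorem \ref{T-Radical} is that it can be checked on cyclic algebras. If it failed, some finite extension $L/K$ would carry a nonzero $\Z_p$-valued Steinberg symbol of finite rank vanishing on $K^\times \times L^\times$. We show that a minimal such symbol is continuous for an absolute value, and that it then descends to the residue field, which contradicts minimality.

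\begin{remark}\label{R-Credit}
The closest earlier work is Pstr\k{a}gowski's proof of the Elementary Type Conjecture \cite{Pst}, and the construction of the absolute value in \S\ref{SS-Abs} is an adaptation of his argument for \cite[Theorem 2.1]{Pst}. In particular, the orthogonal splitting in Lemma \ref{L-Key} is his idea (see \cite[Lemma 2.9 and Proposition 2.10]{Pst}), and he too continues by passing to residue fields. He works modulo $p$, whereas our descent needs torsion-free coefficients, so we prove everything that we use. The topology involved goes back to Koenigsmann \cite{Koe}, and the treatment of $V$-topologies by infinitesimals is in the spirit of Prestel and Ziegler \cite{PZ}.

The conclusion of Theorem \ref{T-Radical} is conjectured for all fields; this is Positselski's form \cite{Pos} of a conjecture of Bogomolov. Its analogue for finitely generated maximal pro-$p$ Galois groups is obtained in \cite[\S1.1]{Pst}, with the help of \cite{QW}, from a classification of these groups whose proof uses the norm residue theorem.
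\end{remark}

In \S\ref{S-2}, we state the vanishing result for symbols (Proposition \ref{P-Vanish}) and recall the classical facts needed for its proof, which occupies \S\ref{S-3}. Theorems \ref{T-Radical} and \ref{T-Main} are deduced in \S\ref{S-4} and \S\ref{S-5}.

\vskip3mm

\noindent {\bf Notations and conventions.} The letter $p$ always denotes a prime. For a field $F$, we write $G_F$ for its absolute Galois group, $\Br(F)$ for its Brauer group, and $\cd_p(F)$ for the $p$-cohomological dimension of $G_F$. The \emph{Kronecker dimension} $\delta(F)$ is the transcendence degree of $F$ over its prime field, increased by $1$ if $\mathrm{char}\, F = 0$.

\section{Steinberg maps and $V$-topologies}\label{S-2}

\subsection{Steinberg maps}
Let $V$ be a finite-dimensional $\Q_p$-vector space with an alternating bilinear form $\langle \ , \ \rangle$. By a \emph{Steinberg map} on a field $L$ we mean a homomorphism $q \colon L^\times \to V$ with bounded image such that the pairing
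$$
\omega(x,y) = \langle q(x), q(y) \rangle
$$
satisfies $\omega(x,1-x) = 0$ for all $x \neq 0,1$. Note that $q(-1) = 0$, as $V$ is torsion-free. Here $L$ may have any characteristic, including $p$.

\begin{prop}\label{P-Vanish}
Let $L/K$ be a finite extension of fields and $q$ a Steinberg map on $L$. If $\omega(K^\times, L^\times) = 0$, then $\omega = 0$.
\end{prop}

We will use one familiar identity. If none of $u$, $v$, $uv$ is $0$ or $1$, then $(1-u)/(1-uv)$ and $u(1-v)/(1-uv)$ add up to $1$. Expanding the Steinberg relation for this pair gives
\begin{equation}\label{E-Id}
\omega(1-u,\, 1-v) = \omega\Bigl(1-uv,\ \frac{u(1-v)}{1-u}\Bigr).
\end{equation}

\subsection{A brief review of the classical ingredients}
Let $S$ be a finite set. A \emph{line} in $S^N$ is obtained by fixing the coordinates outside a nonempty set $J \subset \{1, \dots, N\}$ and giving those in $J$ a common value that ranges over $S$.

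\begin{thm}[Hales--Jewett \cite{HJ}]\label{T-HJ}
Given $S$ and $r \geq 1$, there is an $N$ such that every coloring of $S^N$ with $r$ colors is constant on some line.
\end{thm}

\begin{thm}[{Kowalsky--D\"urbaum \cite{KD}; see \cite[Theorem B.1]{EP}}]\label{T-KD}
Let $U_1 \supset U_2 \supset \cdots$ be subsets of a field $L$, none equal to $\{0\}$, with intersection $\{0\}$. Suppose that for each $n \geq 1$ and $a \in L$, the following hold for $j$ large enough:
\begin{itemize}
\item[(i)] the sets $aU_j$, $U_jU_j$, and $U_j + U_j$ are contained in $U_n$;
\item[(ii)] if $x,y \in L$ and $xy \in U_j$, then $x \in U_n$ or $y \in U_n$.
\end{itemize}
Then the $U_n$ form a basis of neighborhoods of $0$ for the topology of an archimedean absolute value or of a nontrivial Krull valuation on $L$.
\end{thm}

Finally, suppose that $\delta(L) < \infty$. For a valuation on $L$ of rank $r$ with residue field $\mathbf{l}$, the dimension inequality \cite[Theorem 3.4.3]{EP}, applied over the prime field, gives
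\begin{equation}\label{E-Dim}
\delta(\mathbf{l}) + r \leq \delta(L).
\end{equation}
In particular, $r$ is finite. So a nontrivial valuation on $L$ has a coarsening of rank one, and this coarsening defines the same topology \cite[Theorem 2.3.4]{EP}. For such $L$, the topology in Theorem \ref{T-KD} therefore always comes from a nontrivial absolute value.

\section{Proof of Proposition \ref{P-Vanish}}\label{S-3}

Throughout this section, we assume that the proposition is false.

\subsection{A minimal counterexample}
Suppose that $\omega(a,b) \neq 0$ in some counterexample. Let $K_0 \subset K$ be the subfield generated by the coefficients of the minimal polynomials of $a$ and $b$. Restricting $q$ to $K_0(a,b)/K_0$ gives a counterexample of finite Kronecker dimension. We may therefore choose a counterexample with $\delta(L)$ finite and minimal and, subject to this, with $\dim V$ minimal. We may also assume that $L/K$ is separable, since every element of $L$ has a power in the maximal separable subextension.

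The image of $q$ spans $V$ and the form is nondegenerate, as otherwise we could replace $V$ by the span of the image modulo its radical. Hence
$$
V \neq 0 \quad \text{and} \quad q(K^\times) = 0.
$$
The group $L^\times$ is not torsion, so $L$ and $K$ are infinite. They are countable because $\delta(L) < \infty$.

\subsection{Construction of an absolute value}\label{SS-Abs}
Fix a $\Z_p$-lattice $\Lambda \subset V$ containing $q(L^\times)$, and an enumeration $a_1 = 1, a_2, a_3, \dots$ of $L$. Set
$$
T_n = q^{-1}(p^n \Lambda), \qquad U_n = \{ c \in L \mid 1 - a_i c \in T_n \text{ for all } i \leq n \}.
$$
Each $T_n$ has finite index in $L^\times$. The sets $U_n$ decrease, and their intersection is $\{0\}$ because $0 \notin T_n$. The next fact is known (see \cite{BS} and \cite[Proposition 1.3]{Tur}).

\begin{lemma}\label{L-Nonzero}
Each $U_n$ contains a nonzero element.
\end{lemma}

\begin{proof}
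Apply Theorem \ref{T-HJ} to $S = \{0, a_1, \dots, a_n\}$ and $r = [L^\times : T_n]$. As $L$ is infinite, we can choose $u_1, \dots, u_N \in L$ with no nonempty subsum equal to $0$, and then $z \in L$ different from all sums $\sum s_i u_i$ with $s_i \in S$. Color $(s_i) \in S^N$ by the class of $z - \sum s_i u_i$ in $L^\times/T_n$. A monochromatic line gives $y \in L$ and $u = \sum_{i \in J} u_i \neq 0$ such that the elements $y - su$, for $s \in S$, lie in a single coset of $T_n$. This coset contains $y$, so $u/y \in U_n$.
\end{proof}

To verify the other hypotheses of Theorem \ref{T-KD}, fix a nonprincipal ultrafilter on the positive integers. ``Almost all'' and ``$\lim$'' will refer to this ultrafilter. Let $L' \supset L$ be the corresponding ultrapower, that is, the field of sequences in $L$ modulo equality for almost all indices. Since $\Lambda$ is compact, the formula $q((x_j)) = \lim q(x_j)$ extends $q$ to a Steinberg map on $L'$ with values in $\Lambda$. Define the set of \emph{infinitesimals} by
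$$
\I = \{ \eps \in L' \mid 1 - a\eps \in \ker q \text{ for all } a \in L \}.
$$
Thus $0 \in \I$ and $L\I \subset \I$. A sequence $(c_j)$ represents an element of $\I$ if and only if, for each $n$, we have $c_j \in U_n$ for almost all $j$.

\begin{lemma}\label{L-Key}
If $x \in L'$ does not lie in $\I$, then $x^{-1}\I \subset \I$.
\end{lemma}

\begin{proof}
This is clear for $x \in L$, so let $x \notin L$. Let $X \subset V$ be the span of the vectors $q(1-bx)$ with $b \in L^\times$. Then $X \neq 0$, since $x \notin \I$. For a nonzero $\eps \in \I$, identity (\ref{E-Id}) with $u = \eps/x$ and $v = bx$ shows that $q(1 - \eps/x) \in X^\perp$. The same applies to $a\eps$ for all $a \in L^\times$, so it suffices to prove that $X^\perp = 0$.

By Lemma \ref{L-Nonzero}, we can pick a nonzero $c_j \in U_j$ for each $j$. Put $t_j = c_j/x$, so that each $t_j$ is an element of $L' \setminus L$. For $a \in L^\times$, we claim that
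\begin{equation}\label{E-Two}
q(1 - at_j) \equiv q(a) + q(t_j) \ \ (\mathrm{mod}\ X), \qquad \lim q(1 - at_j) \in X^\perp.
\end{equation}
The congruence holds because $1 - at_j = -at_j\,(1 - (ac_j)^{-1}x)$. For the second assertion, let $b \in L^\times$. For large $j$ we have $1 - abc_j \in T_j$, so (\ref{E-Id}) with $u = at_j$ and $v = bx$ shows that $\omega(1 - at_j, 1 - bx)$ lies in $p^j \langle \Lambda, \Lambda \rangle$. It therefore tends to $0$, as claimed.

Now let $a \in L \setminus \{0,1\}$, and consider the elements
$$
y_j = \frac{1 - at_j}{1 - t_j}, \qquad 1 - y_j = \frac{(a-1)\,t_j}{1 - t_j}.
$$
Put $\alpha = \lim q(y_j)$ and $\beta = \lim q(1-y_j)$. The Steinberg relation gives $\langle \alpha, \beta \rangle = 0$. Since $X$ is closed in $V$, we obtain from (\ref{E-Two}) that
$$
\alpha \in X^\perp, \qquad \alpha \in q(a) + X, \qquad \beta \in q(1-a) + X.
$$
In particular, $q(a) \in X + X^\perp$. The vectors $q(a)$ span $V$, so $V = X + X^\perp$, and the sum is direct by a dimension count. Let $\rho \colon V \to X^\perp$ be the projection along $X$. Then $\rho q(a) = \alpha$ and $\rho q(1-a) \in \beta + X$, whence
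$$
\langle \rho q(a), \rho q(1-a) \rangle = \langle \alpha, \beta \rangle = 0.
$$
Thus $\rho q$ is a Steinberg map on $L$. It kills $K^\times$, and its image spans the nondegenerate space $X^\perp$. Since $\dim X^\perp < \dim V$, minimality forces $X^\perp = 0$.
\end{proof}

\begin{cor}\label{C-Cont}
The map $q \colon L^\times \to \Lambda$ is continuous for some nontrivial absolute value on $L$.
\end{cor}

\begin{proof}
Let $\eps, \eta \in \I$ with $\eps \neq 0$. If $\eps^{-1}$ were in $\I$, then
$$
-a\eps = (1 - a\eps)/(1 - a^{-1}\eps^{-1})
$$
would lie in $\ker q$ for all $a \in L^\times$, and $q$ would vanish on $L^\times$. So $\eps^{-1} \notin \I$, and Lemma \ref{L-Key} gives $\eps\eta \in \I$.

Next, choose $b \in L^\times$ with $q(b) \neq 0$. The element
$$
1 - (1-b)(1-\eps) = b\,\bigl(1 - (1 - b^{-1})\eps\bigr)
$$
is not in $\ker q$, so $1 - \eps \notin \I$. By Lemma \ref{L-Key}, $\eta/(1-\eps) \in \I$, and hence
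$$
1 - (\eps + \eta) = (1-\eps)\Bigl(1 - \frac{\eta}{1-\eps}\Bigr) \in \ker q.
$$
Applying this to $a\eps$ and $a\eta$ for all $a \in L^\times$, we find that $\eps + \eta \in \I$.

We now know that $L\I$, $\I\I$, and $\I + \I$ lie in $\I$, and, by Lemma \ref{L-Key}, that $xy \in \I$ implies $x \in \I$ or $y \in \I$. These four properties yield the four requirements in (i) and (ii) of Theorem \ref{T-KD}. Indeed, each requirement persists when $j$ increases. If one of them failed for all $j$, we could choose witnesses for each $j$ and obtain elements of $L'$ violating the corresponding property. This is because a sequence whose $j$-th term lies in $U_j$ represents an element of $\I$, while a sequence with no term in $U_n$ does not.

So the $U_n$ are neighborhoods of $0$ for a nontrivial absolute value. As $1 - U_n \subset T_n$, the subgroups $T_n$ are open, which means that $q$ is continuous.
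\end{proof}

\subsection{Descent to the residue field}
Fix an absolute value as in Corollary \ref{C-Cont}. It is nontrivial on $K$, since $L/K$ is algebraic. Let $\widehat{K} \subset \widehat{L}$ be the completions. By continuity, $q$ extends to a Steinberg map $\widehat{L}^\times \to \Lambda$ that kills $\widehat{K}^\times$. Since $\bigcap p^n\Lambda = 0$, it also kills every element that is a $p^n$-th power for all $n$. All nonzero squares in $\R$ and $\C$ have this property, whereas $q \neq 0$ and $V$ is torsion-free. So the absolute value is nonarchimedean.

\begin{lemma}\label{L-Units}
If $u \in L$ and $|u - 1| < 1$, then $q(u) = 0$.
\end{lemma}

\begin{proof}
If the residue characteristic is not $p$, then $u$ is a $p^n$-th power in $\widehat{L}$ for all $n$ by Hensel's lemma, and we are done. So assume that it is $p$. Then $u^{p^n} \to 1$.

Let $x \neq 0$ be a primitive element of $L/K$. Then $\widehat{L} = \widehat{K}(x)$ has a $\widehat{K}$-basis $x, x^2, \dots, x^r$. For $i \geq 1$ and $c \in \widehat{K}^\times$ with $cx^i \neq 1$, we have
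$$
i \cdot \omega(x, 1 - cx^i) = \omega(cx^i, 1 - cx^i) = 0.
$$
Hence $\omega(x, \cdot)$ vanishes on all nonzero values of the polynomial map
$$
\widehat{K}^r \to \widehat{L}, \qquad (c_1, \dots, c_r) \mapsto \prod_{i=1}^r (1 - c_i x^i).
$$
The differential of this map at $0$ is bijective. By the inverse function theorem over a complete field \cite[Part II, Ch.~II]{SerreLie}, its image contains a neighborhood of $1$, and so contains $u^{p^n}$ for large $n$. Thus $p^n \omega(x,u) = 0$, and therefore $\omega(x,u) = 0$.

Every $y \in L^\times$ is a quotient $(xy)/x$ of nonzero primitive elements. Indeed, as $K$ is infinite, we can choose $x \neq 0$ outside the finitely many proper $K$-subspaces $E$ and $y^{-1}E$, where $E$ runs over the fields with $K \subset E \subsetneq L$. So $q(u)$ is orthogonal to $q(L^\times)$, and $q(u) = 0$ by nondegeneracy.
\end{proof}

\noindent {\it End of the proof of Proposition \ref{P-Vanish}.} Let $\mathbf{l}/\mathbf{k}$ be the residue field extension of $L/K$, which is finite. By Lemma \ref{L-Units}, the restriction of $q$ to the units induces a homomorphism $\bar{q} \colon \mathbf{l}^\times \to \Lambda$ killing $\mathbf{k}^\times$. It is a Steinberg map, because any element of $\mathbf{l} \setminus \{0,1\}$ lifts to a unit $x$ for which $1-x$ is also a unit. Since $|L^\times|/|K^\times|$ is finite, every element of $L^\times$ has a power that is a unit times an element of $K^\times$. So the image of $\bar{q}$ still spans $V$, and $\bar{q}$ is again a counterexample. But $\delta(\mathbf{l}) < \delta(L)$ by (\ref{E-Dim}), contrary to the choice of $L$. \hfill $\Box$

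\section{Proof of Theorem \ref{T-Radical}}\label{S-4}

We first recall the properties of cyclic algebras that we need (see \cite[\S\S4.6--4.7]{GiSz}). Let $M$ be a separable algebraic extension of $K_\infty$. It contains all $p$-power roots of unity, and we fix a compatible system of primitive ones. The cup product of the Kummer classes of $x, y \in M^\times$ then gives an element
$$
(x,y)_n \in H^2(M, \mu_{p^n}^{\otimes 2}) \simeq H^2(M, \mu_{p^n}) \subset \Br(M).
$$
This pairing is bimultiplicative and skew-symmetric, and it satisfies
$$
(x, 1-x)_n = 0, \qquad p \cdot (x,y)_{n+1} = (x,y)_n.
$$
Moreover, every class in $\Br(M)$ that is split by a cyclic extension of degree $p$ has the form $(a,b)_1$.

\begin{lemma}\label{L-Cyclic}
We have $(a,b)_1 = 0$ for all $a, b \in M^\times$.
\end{lemma}

\begin{proof}
Otherwise, choose a homomorphism $\chi \colon \Br(M) \to \Q/\Z$ that is nonzero on $(a,b)_1$, and put $L = K(a,b)$. For $x, y \in L^\times$, the elements
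$$
\chi\bigl((x,y)_n\bigr) \in p^{-n}\Z/\Z \simeq \Z/p^n\Z
$$
are compatible under reduction. So they define a skew-symmetric $\Z_p$-valued bilinear form on $P = \varprojlim L^\times/{L^\times}^{p^n}$. By $\Fpp$, finitely many elements generate $L^\times$ modulo $p$-th powers. They then generate it modulo $p^n$-th powers for all $n$, so $P$ is a finitely generated $\Z_p$-module.

The natural map $L^\times \to P \otimes_{\Z_p} \Q_p$ is therefore a Steinberg map, and $\omega(a,b) \neq 0$. On the other hand, $\omega(K^\times, L^\times) = 0$, because each element of $K$ is a $p^n$-th power in $M$ for all $n$. This contradicts Proposition \ref{P-Vanish}.
\end{proof}

\noindent {\it Proof of Theorem \ref{T-Radical}.} Let $E$ be the fixed field of a Sylow pro-$p$ subgroup of $G_{K_\infty}$. Every class in $\Br(E)$ is split by a finite Galois extension of $E$, and such an extension is a tower of cyclic extensions of degree $p$. By Lemma \ref{L-Cyclic}, each step of the tower is injective on Brauer groups. Hence $\Br(E) = 0$, and so $H^2(E, \Z/p\Z) = 0$. As $G_E$ is a pro-$p$ group, this gives $\cd_p(K_\infty) = \cd_p(E) \leq 1$ (see \cite[Ch.~I, \S3.3 and \S4.1]{SerreGC}). \hfill $\Box$

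\section{Proof of Theorem \ref{T-Main}}\label{S-5}

We begin with the usual reductions. The module $A$ has a filtration in which each quotient is killed by a prime $p$ dividing $m$, and $\Fpm$ implies $\Fpp$ for every such $p$. By the long exact sequence, we may assume that $m = p$. Next, choose a finite Galois extension $K'/K$ containing $\mu_{p^2}$ such that $G_{K'}$ acts trivially on $A$. Then $K'$ satisfies $\Fpp$, and by the Hochschild--Serre spectral sequence it is enough to prove the theorem over $K'$. Thus we may assume that
$$
\mu_{p^2} \subset K \quad \text{and} \quad A = \F_p.
$$
Put $\Gamma = \Ga(K_\infty/K)$. The following statement is standard in Iwasawa theory, and its proof is a simple case of an argument of Lazard \cite{Laz}.

\begin{lemma}\label{L-Noeth}
Let $D$ be a discrete $\Gamma$-module with $pD = 0$. If $D^\Gamma$ is finite, then so is $H^i(\Gamma, D)$ for every $i \geq 0$.
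\end{lemma}

\begin{proof}
Let $b_1, \dots, b_d$ generate $K^\times$ modulo $p$-th powers. Then $K_\infty$ is generated over $K$ by the $p$-power roots of $1, b_1, \dots, b_d$, so $\Gamma$ is a closed subgroup of the pro-$p$ group $\Z_p^d \rtimes (1 + p^2\Z_p)$. It is topologically generated by a $\Z_p$-basis of $\Gamma \cap \Z_p^d$ and one further element. Call these generators $g_1, \dots, g_s$. Their commutators are $p^2$-th powers in $\Gamma$.

The completed group algebra $\Omega = \F_p[\![\Gamma]\!]$ is separated and complete for the powers of its augmentation ideal $\mathfrak{a}$, which is generated by the $g_i - 1$. Since $h^{p^2} - 1 = (h-1)^{p^2} \in \mathfrak{a}^3$ for all $h \in \Gamma$, the $g_i - 1$ commute modulo $\mathfrak{a}^3$. So $\bigoplus \mathfrak{a}^n/\mathfrak{a}^{n+1}$ is a finitely generated commutative $\F_p$-algebra. It is noetherian by Hilbert's basis theorem, and hence $\Omega$ is noetherian by completeness.

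The Pontryagin dual $D^\vee$ is a compact $\Omega$-module, and $D^\vee/\mathfrak{a}D^\vee$ is dual to the finite group $D^\Gamma$. By Nakayama's lemma for compact modules, $D^\vee$ is finitely generated. It thus has a resolution by free $\Omega$-modules of finite rank. Dualizing, we get an exact sequence
$$
0 \to D \to C^{r_0} \to C^{r_1} \to \cdots,
$$
where $C$ is the module of locally constant functions $\Gamma \to \F_p$. As $C$ is acyclic and $C^\Gamma = \F_p$, the group $H^i(\Gamma, D)$ is a subquotient of $\F_p^{r_i}$.
\end{proof}

\noindent {\it Proof of Theorem \ref{T-Main}.} Consider the spectral sequence
$$
E_2^{i,j} = H^i\bigl(\Gamma, H^j(K_\infty, \F_p)\bigr) \Longrightarrow H^{i+j}(K, \F_p).
$$
The terms with $j \geq 2$ vanish by Theorem \ref{T-Radical}, and those with $j = 0$ are finite by Lemma \ref{L-Noeth}. In the exact sequence
$$
H^1(K, \F_p) \to H^1(K_\infty, \F_p)^\Gamma \to H^2(\Gamma, \F_p),
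$$
the first group is isomorphic to $K^\times/{K^\times}^p$ and the last is $E_2^{2,0}$, so the middle group is finite. By Lemma \ref{L-Noeth} again, the terms with $j = 1$ are finite as well. Hence $H^i(K, \F_p)$ is finite for all $i \geq 0$. \hfill $\Box$

\begin{remark}
The results on unramified cohomology in \cite[Theorems 1.3 and 1.4]{Rap} use the norm residue theorem only through Theorem \ref{T-Main}. They are therefore independent of it too.
\end{remark}

\end{document}
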